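# Infinitely Many Exotic Lagrangian Tori After Four Blow-ups

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that every geometrically bounded symplectic four-manifold, blown up in four small balls, contains infinitely many Lagrangian tori which are almost Hamiltonian isotopic but pairwise not related by symplectomorphisms. The tori lie in a fixed blow-up of a ball and stay distinct under every embedding of this model, with no shrinking. It is enough that the weights of the blow-up are the side lengths of a polygon with at least four sides. The model also contains Lagrangian $(p,q)$-pinwheels with $p$ unbounded. For pinwheels in blow-ups of $\mathbb R^4$ and $T^4$ we prove that the polygon condition is necessary, so that four blow-ups cannot be replaced by three.

## 1 Introduction

### 1.1 Context

Two Lagrangian tori $L,L'\subset(X,\omega)$ are **equivalent**, written $L\cong L'$, if a symplectomorphism of $X$ carries one to the other. One looks for inequivalent tori which soft invariants cannot separate. Following Schmitz [18], we call $L$ and $L'$ **almost Hamiltonian isotopic** if, for every neighbourhood of $0\in H^1(L;\mathbb R)$, they are joined by a Lagrangian isotopy whose flux stays in that neighbourhood. We also require the total flux to vanish, so that $L$ and $L'$ have the same area and Maslov classes.

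In dimension six and higher, Brendel [3] found infinitely many exotic tori in every open subset of every geometrically bounded manifold. In dimension four the known constructions need special ambient spaces. Brendel, Hauber and Schmitz [4] found $d+1$ inequivalent tori in the Milnor fibres $B_{dpq}$ of cyclic quotient singularities. These remain inequivalent in any geometrically bounded $X$ containing a neighbourhood of the skeleton of $B_{dpq}$, once they are smaller than a bound depending on $X$. They deduced that there are infinitely many one-parameter families of exotic tori in compact manifolds with a planar almost toric base diagram, all of which are rational, and in certain quintic and Godeaux surfaces. Schmitz [18] later obtained infinite sets of inequivalent, almost Hamiltonian isotopic tori in toric manifolds.

We show that after four blow-ups no assumption on the topology of $X$ is needed.

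### 1.2 Main results

Let $B^4(R)=\{\pi|z|^2<R\}\subset\mathbb C^2$. For positive weights $\varepsilon=(\varepsilon_1,\dots,\varepsilon_k)$ put $|\varepsilon|=\sum\varepsilon_j$. Let $W_R(\varepsilon)$ be the blow-up of $B^4(R)$ along disjoint balls of capacities $\varepsilon_j$. By [15] it does not depend on the position of the balls. We call $\varepsilon$ **polygonal** if
$$k\ge4\qquad\text{and}\qquad \varepsilon_i<\sum_{j\ne i}\varepsilon_j\quad\text{for all }i .$$

**Theorem A.** *Let $\varepsilon$ be polygonal and $R>4|\varepsilon|$. There are a number $a_0>0$ and Lagrangian tori $L_n(a)\subset W_R(\varepsilon)$, for $n\ge1$ and $0<a\le a_0$, such that:*

1. *The tori $L_n(a_0)$, $n\geq 1$, are pairwise almost Hamiltonian isotopic.*
2. *For every symplectic embedding $\varphi$ of $W_R(\varepsilon)$ into a geometrically bounded four-manifold,*
$$\varphi(L_n(a))\cong\varphi(L_{n'}(a'))\quad\Longrightarrow\quad n=n',\ a=a' .$$

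*Moreover:*

3. *$W_R(\varepsilon)$ contains Lagrangian $(p,q)$-pinwheels with $p$ arbitrarily large.*

Compared with [4, Theorems A and B], a single model now carries infinitely many tori with the same classical invariants. The size $a_0$ is explicit, see (1), and depends neither on $n$ nor on the ambient space. The tori are exotic: their displacement energy germs differ from those of all product and Chekanov tori in $\mathbb R^4$.

Unlike $B_{dpq}$, the model embeds into a blow-up of any manifold. This gives the following counterpart of [4, Theorem C].

**Theorem B.** *Let $Y$ be any geometrically bounded symplectic four-manifold and $B^4(R)\subset Y$ a Darboux ball. Let $X$ be the blow-up of $Y$ in four balls of equal capacity less than $R/16$ inside $B^4(R)$, or more generally with polygonal weights satisfying $4|\varepsilon|<R$. Then $X$ contains infinitely many Lagrangian tori which are pairwise almost Hamiltonian isotopic and pairwise inequivalent. It also contains $(p,q)$-pinwheels with $p$ arbitrarily large.*

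For pinwheels, the hypothesis is optimal.

**Theorem C.** *Let $Y$ be $\mathbb R^4$, or a closed aspherical symplectic four-manifold with $b^+>1$ and $c_1^2=0$, such as $T^4$. Suppose that a blow-up of $Y$ with weights $\varepsilon$ contains a Lagrangian $(p,q)$-pinwheel. If $p\ge3$, then some subtuple of $\varepsilon$ is polygonal. If $p=2$, then three of the weights satisfy the strict triangle inequalities.*

**Corollary 1.1.** *A blow-up of $\mathbb R^4$ contains $(p,q)$-pinwheels with unbounded $p$ if and only if its weights have a polygonal subtuple. Otherwise every pinwheel in it has $p\le2$.*

Our method also reaches many minimal manifolds, if the symplectic form may be deformed.

**Theorem D.** *Let $(X,\omega)$ be a closed four-manifold containing an embedded symplectic sphere of self-intersection at most $-4$. Then $\omega$ is deformation equivalent to a form for which the conclusions of Theorem B hold.*

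### 1.3 Methods

We construct an almost toric fibration of $W_R(\varepsilon)$ in which the eigenlines of two nodes cross with determinant at least two. The polygon inequality is what places the crossing point inside the base. Sliding the two nodes across this point in turn produces the tori, which we distinguish by the displacement energy germ.

The exceptional spheres can be as small as the tori, and $X$ may contain much smaller spheres. Chekanov's lower bound [6] for the displacement energy involves all of them. We show that in dimension four only spheres meeting the Lagrangian count. This is why $a_0$ does not depend on $X$.

Theorem C is proved by a rational blow-up and a lattice argument.

### 1.4 Discussion and comparison to other works

Constructing tori by nodal slides is due to Vianna [23], and iterated surgeries of this kind are studied in [19]. The alternating slide of two nodes, combined with the displacement energy germ, is the mechanism of Schmitz [18, Theorem D]. The corresponding sequences of pinwheels are the Mori sequences of Evans and Urzúa [10], and the deformation in Theorem D is their antiflip. What we add to this mechanism is a crossing inside a blown-up ball, under a sharp condition on the weights, and a computation of the germ which is independent of the ambient space. That computation refines the locality argument of [7, 3, 4].

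For $p=2$, Theorem C is a version of the symplectic triangle inequality of Shevchishin and Smirnov [20], from whom we take the idea of rationally blowing up. Pinwheels in rational and ruled surfaces are treated in this way in [1, 2]. Smoothly knotted Lagrangian tori exist in certain special four-manifolds [11, 24], whereas our tori are all Lagrangian isotopic.

Two limitations should be stated. Theorem B complements [4, Theorem C] and does not contain it, since it says nothing about $\mathbb CP^2$, for instance. Theorem C concerns pinwheels, so it rules out our construction with fewer blow-ups, but not other sources of exotic tori. We do not decide whether $\mathbb R^4$ itself contains infinitely many.

### 1.5 Overview

Section 2 constructs the crossing. Section 3 extracts an integer invariant from the displacement energy germ, and Section 4 computes the displacement energy. Theorems A and B are proved in Section 5 and Theorem C in Section 6. Section 7 contains examples and the proof of Theorem D.

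## 2 Local model

### 2.1 Nodal slides

We refer to [21, 8] for almost toric fibrations $\pi\colon U\to\Delta$. Away from the nodes, $\Delta$ has an integral affine structure. At a regular point $b$ we have $T_b\Delta=H^1(\pi^{-1}(b);\mathbb R)$, and the flux of a path of fibres is the displacement of the base point in affine coordinates.

**Lemma 2.1.** *Let $\sigma\subset\operatorname{int}\Delta$ be an embedded segment of an eigenline which starts at its node and contains no other node. Let $v$ be its primitive direction and $V$ a thin neighbourhood of $\sigma$. There is an almost toric fibration $\pi'$ of $U$, equal to $\pi$ outside $\pi^{-1}(V)$, whose base is identified with $\Delta$ so that:*

(a) *The node lies at the other end of $\sigma$, and the two affine structures agree off $\sigma$.*

(b) *In an old chart, a new straight line which meets $\sigma$ in direction $u$ leaves it in direction $u+|\det(u,v)|\,v$.*

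(c) *For $b\in V$ off the eigenline, $\pi'^{-1}(b)$ is Hamiltonian isotopic to $\pi^{-1}(b)$, by an isotopy inducing the identity on $T_b\Delta$.*

*Proof.* This is Symington's nodal slide [21]; see also [4, Lemma 2.4] and [18, Section 2]. We recall why it can be supported over $V$, which we take to be a rectangle.

The action coordinate $H$ vanishing on the eigenline generates a circle action on $\pi^{-1}(V)$, free away from the focus-focus point [25]. The reduced spaces are annuli, foliated by the images of the fibres. On either side of the eigenline, the area which a leaf cuts off from one end of its annulus is a second action coordinate.

Move the foliations by a compactly supported isotopy which preserves $H$ and is the identity near the singular point. Choose it so that the new leaf through that point cuts off the area belonging to the far end of $\sigma$. The new leaves define $\pi'$. Identifying the bases by $H$ and area gives (a), and (b) is the focus-focus monodromy [18, Remark 2.20]. For $H\ne0$, the old and new leaves over $b$ cut off equal areas from a smooth annulus. They are therefore Hamiltonian isotopic, and lifting the isotopy gives (c). □

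We call $\sigma$ the **track** of the slide, and we draw all tracks in the initial base. The following consequence of (b) will be used to compute germs.

**Remark 2.2.** Let $F$ be integral affine for $\pi$ near an interior point of $\sigma$. In a chart for $\pi'$, the differentials of $F$ on the two sides of $\sigma$ differ by $\pm dF(v)\det(v,\cdot)$. This covector has divisibility $|dF(v)|$.

### 2.2 Crossings

Let $T(x,y)\subset\mathbb C^2$ be the product of circles enclosing areas $x$ and $y$.

**Definition 2.3.** A **crossing** in $U$ consists of an almost toric fibration $\pi_0\colon U\to\Delta$, a regular point $z\in\Delta$ and a function $F$ as follows.

**(C1)** Two nodes are joined to $z$ by segments of their eigenlines, which contain no further nodes and meet only at $z$. They leave $z$ in primitive directions $r_0$ and $-r_1$, where $\delta=|\det(r_0,r_1)|\ge2$. We set $r_{n+1}=\delta r_n-r_{n-1}$.

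**(C2)** For all large $n$, the straight line leaving $z$ in direction $r_n$ reaches the interior of an edge of $\partial\Delta$. The resulting segment $\sigma_n$ is embedded, contains no node, and meets the segments of (C1) only at $z$.

**(C3)** $F$ is continuous on a neighbourhood of the union of these $\sigma_n$, and is integral affine on finitely many sectors around $z$. Near $\sigma_n\setminus\{z\}$ it is the integral affine distance to the edge reached by $\sigma_n$. The integers $p_n=-dF(r_n)$ tend to infinity.

**(C4)** $U$ contains a Darboux ball $B^4(\rho)$ such that, for $b$ in a dense open subset of the domain of $F$, the fibre $\pi_0^{-1}(b)$ is Hamiltonian isotopic in $U$ to some $T(x,y)\subset B^4(\rho)$ with $x+y<\rho/6$ and $\min\{x,y\}=F(b)$.

Define $\alpha_0=0$, $\alpha_1=1$ and $\alpha_{n+1}=\delta\alpha_n-\alpha_{n-1}$. This sequence increases strictly, and
$$r_n=\alpha_nr_1-\alpha_{n-1}r_0\qquad(n\ge1).$$
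Since $\det(r_n,r_{n+1})$ is constant, the $r_n$ are primitive vectors. They turn monotonically inside the open half-plane bounded by $\mathbb Rr_0$ which contains $r_1$.

Now slide the nodes across $z$ in turn. Step 1 moves the node on the ray $-r_1$, and step 2 moves the node on the ray $r_0$. Step $n\ge3$ moves the node of step $n-2$ back along its track and across $z$.

**Lemma 2.4.** *In step $n$ the node leaves $z$ in direction $r_n$, measured in a chart for $\pi_0$.*

*Proof.* This is clear for $n=1$. By induction, before step $n\ge2$ the tracks near $z$ lie on the rays $-r_1,r_0,\dots,r_{n-1}$. The ray $r_{n-1}$ carries exactly one track, which runs outwards. The open sectors between $r_{n-2}$ and $r_{n-1}$, and between $r_{n-1}$ and $r_n$, carry none.

Consider a straight line in the first sector, running inwards in direction $-r_{n-2}$. It crosses the ray $r_{n-1}$ and, by Lemma 2.1(b), continues in direction $-r_{n-2}+\delta r_{n-1}=r_n$. As this line approaches the ray $r_{n-2}$, it converges to the eigenline of the moving node. □

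### 2.3 Model spaces

Let $\varepsilon_1\ge\dots\ge\varepsilon_k$ be polygonal. Let $m\ge4$ be minimal with $\varepsilon_1<\varepsilon_2+\dots+\varepsilon_m$, and put
$$\delta=m-2,\qquad h=\frac{\varepsilon_2+\dots+\varepsilon_m-\varepsilon_1}{\delta},\qquad a_0=\min\{h,\varepsilon_m\}.\tag{1}$$
Since $\varepsilon_1$ is at least the mean of $\varepsilon_1,\dots,\varepsilon_m$, we have $h\le|\varepsilon|/4$. If $m\ge5$, minimality gives $\delta h\le\varepsilon_m$. If $m=4$, then $2h\le\varepsilon_3+\varepsilon_4$. Hence
$$\text{either}\quad h\le\varepsilon_m,\qquad\text{or}\quad m=4\ \text{ and }\ \varepsilon_4<h<\varepsilon_3.\tag{2}$$

**Proposition 2.5.** *If $R>4|\varepsilon|$, then $W_R(\varepsilon)$ has a crossing with $F(z)=a_0$.*

*Proof.* *Step 1: the fibration.* The moment image of $B^4(R)$ is $\{x,y\ge0,\ x+y<R\}$. Choose $\rho$ with $3|\varepsilon|<\rho<R-|\varepsilon|$.

A blow-up of weight $\varepsilon_j$ can be performed on an edge [21, Section 5.4], [8, Section 9.1]. One removes a triangle of base and height $\varepsilon_j$ and glues its two other sides. This creates a node $\nu_j$ at distance $\varepsilon_j$ from the edge, with eigenline parallel to the edge. We place all triangles in $\{x+y>\rho\}$, so that $B^4(\rho)$ stays intact. On the $y$-axis we place those of $\varepsilon_m,\dots,\varepsilon_2$, in this order going outwards. On the $x$-axis we place that of $\varepsilon_1$, followed by the remaining ones.

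Perform a nodal trade very close to the origin, creating a node $\nu_0$ on the diagonal. Then slide $\nu_m,\dots,\nu_2$ down the lines $x=\varepsilon_j$ to distinct points with $y<a_0$. Call the result $\pi_0$. Put
$$g(x)=\sum_{j=2}^m\max\{x-\varepsilon_j,0\},\qquad \hat y=y+g(x).$$
By Lemma 2.1(b), $(x,\hat y)$ are integral affine coordinates for $\pi_0$ on $\{x+y<\rho\}$, away from the corner and from the vertical segments below $\nu_2,\dots,\nu_m$.

*Step 2: the crossing point.* The eigenline of $\nu_0$ is $\hat y=x$. The eigenline of $\nu_1$ is $y=\varepsilon_1$ for $x\ge\varepsilon_2$, so it continues to the left as
$$\hat y=\varepsilon_1+\sum_{j=2}^m(x-\varepsilon_j).$$
The two lines meet at the point $z$ with $x=\hat y=h$. By (2), at $z$ we have $y=h-g(h)=a_0>0$.

Between $z$ and $\nu_1$ we have $y=\varepsilon_1-\sum_{j=2}^m\max\{\varepsilon_j-x,0\}\ge a_0$. Between $\nu_0$ and $z$, the lines $x=\varepsilon_j$ with $2\le j\le m$ can only be met at $y=\varepsilon_m=a_0$. So both segments pass above $\nu_2,\dots,\nu_m$. Thus (C1) holds with
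$$r_0=-(1,1),\qquad r_1=-(1,\delta+1).$$

*Step 3: the segments $\sigma_n$.* Let $F=\min\{x,y\}=\min\{x,\hat y-g(x)\}$. With $A_n=\alpha_n-\alpha_{n-1}>0$ we have
$$r_n=-(A_n,\ A_n+\delta\alpha_n).$$
Hence $x<h$ and $y\le\hat y<x$ on $\sigma_n\setminus\{z\}$, and $F=y$ near this set. We treat the two cases of (2).

If $h\le\varepsilon_m$, then $g=0$ along $\sigma_n$. The segment ends on $y=0$ at a point with $x\ge2h/3$, and $p_n=A_n+\delta\alpha_n$.

If $m=4$ and $\varepsilon_4<h<\varepsilon_3$, then $r_n=-(1,2n+1)$. For large $n$ the segment $\sigma_n$ stays in the strip $\varepsilon_4<x\le h$. There $y=\hat y-x+\varepsilon_4$, so $p_n=2n$.

This proves (C2) and (C3). Finally, $x+y\le2h\le|\varepsilon|/2<\rho/6$ on $\sigma_n$. Away from the corner and the lines $x=\varepsilon_j$, the fibres of $\pi_0$ are Hamiltonian isotopic to the original product tori by Lemma 2.1(c). This proves (C4). □

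## 3 The displacement energy germ

The **displacement energy** $e(L)$ is the infimum of the Hofer norms $\|H\|=\int_0^1(\max H_t-\min H_t)\,dt$ of compactly supported Hamiltonians whose time-one map displaces $L$.

Let $L=\pi^{-1}(b_0)$ be a regular fibre of an almost toric fibration of an open subset of $X$. Its **displacement energy germ** is the germ at $b_0$ of $b\mapsto e(\pi^{-1}(b))$, read in an integral affine chart centred at $b_0$. If two such fibres, possibly of different fibrations, are equivalent in $X$, then their germs differ by an element of $\mathrm{GL}(2,\mathbb Z)$. This is Chekanov's method of versal deformations [5]; see [4, Propositions 3.14 and 3.15].

Suppose that the germ agrees on a dense open set with a continuous function $f$ which is integral affine on finitely many sectors. Then $f$ is unique, and we obtain two invariants of $L$ up to equivalence. The first is the **size** $f(0)$. The second is
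$$\kappa(L)=\max\ \operatorname{div}\big(df|_S-df|_{S'}\big),$$
where $S,S'$ run over adjacent sectors, $\operatorname{div}$ is the divisibility of an integral covector, and $\operatorname{div}0=0$.

Product and Chekanov tori in $\mathbb R^4$ have $\kappa\le1$, by [4, Section 3.5].

## 4 Bounds on displacement energy

We use geometrically bounded almost complex structures as in [4, Definition 5.2]. They are tame, and they remain geometrically bounded when changed, among tame structures, on a compact set.

The next result combines Oh's proof [17] of Chekanov's theorem with the usual semipositivity argument.

**Theorem 4.1.** *Let $L$ be a closed connected Lagrangian in a symplectic four-manifold $X$, and let $J$ be geometrically bounded. Let $\hbar$ be the infimum of the areas of non-constant $J$-discs with boundary on $L$ and of non-constant $J$-spheres which meet $L$. Then $e(L)\ge\hbar$.*

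*Proof.* Suppose that $H$ displaces $L$ and $\|H\|<E<\hbar$. By the monotonicity lemma, the curves of energy at most $E$ considered below stay in a fixed compact set, also for structures close to $J$.

Perturb $J$ near this set so that all simple spheres in it are regular. Their moduli spaces have dimension $2c_1-2$, so every non-constant sphere in it has $c_1\ge1$. If the perturbation is small, Gromov compactness [12] shows that there is still no non-constant disc on $L$, and no non-constant sphere meeting $L$, of area at most $E$. Indeed, a non-constant stable limit would have a non-constant component of one of these two kinds.

Fix $P\in L$ and identify $D\setminus\{\pm1\}$ with $\mathbb R\times[0,1]$. Let $\beta_\lambda\colon\mathbb R\to[0,1]$, $\lambda\ge0$, be a smooth family of compactly supported functions, each increasing and then decreasing. We require $\beta_0=0$, and $\beta_\lambda=1$ on $[-\lambda,\lambda]$ for $\lambda\ge1$. Consider maps $u\colon(D,\partial D)\to(X,L)$ with
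$$\partial_su+J\big(\partial_tu-\beta_\lambda(s)X_{H_t}(u)\big)=0,\qquad u(1)=P .$$
A solution in the class $A\in H_2(X,L)$ has energy at most $\omega(A)+\|H\|$. For some large $\lambda_0$ there is no solution with $\lambda=\lambda_0$ and $\omega(A)\le0$. Otherwise, letting $\lambda\to\infty$ would produce a chord of $H$ from $L$ to $L$.

Let $\mathcal M(A)$ be the space of pairs $(\lambda,u)$ with $\lambda\in[0,\lambda_0]$ and $[u]=A$. Its expected dimension is $\mu(A)+1$, where $\mu$ is the Maslov class. Keeping $J$ fixed, add to the equation a small generic Hamiltonian one-form, supported in $\operatorname{int}D$ and near $L$, which vanishes for $\lambda\in\{0,\lambda_0\}$. Then all $\mathcal M(A)$ are regular for $0<\lambda<\lambda_0$, as in [16, Chapter 8], and the energy is at most $\omega(A)+E$.

For $\lambda=0$, the only solution with $\omega(A)\le0$ is the constant map, which is regular. So $\mathcal M(0)$ is a one-manifold with exactly one boundary point, and it cannot be compact.

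A divergent sequence in $\mathcal M(0)$ has a Gromov limit consisting of a solution $(\lambda,u)$ in some class $A$ and of bubbles with total area $0<-\omega(A)\le E$. By the choice of $J$, all non-constant bubbles are spheres disjoint from $L$. They therefore form at interior points, and $u(1)=P$ persists. Since $\omega(A)<0$, we have $0<\lambda<\lambda_0$. Since the bubbles have $c_1\ge1$, we have $\mu(A)\le-2$. Thus $(\lambda,u)$ lies in a regular moduli space of negative dimension, a contradiction. □

**Proposition 4.2.** *Let $\varphi\colon B^4(\rho)\to X$ be a symplectic embedding into a geometrically bounded four-manifold. If $x+y<\rho/6$, then $e(\varphi(T(x,y)))=\min\{x,y\}$.*

*Proof.* Assume $x\le y$. The first circle can be displaced with energy arbitrarily close to $x$ inside a disc of area arbitrarily close to $2x$. Cut off this Hamiltonian by a function of $|z_2|$ near the second circle. It then has support in $B^4(\rho)$, which gives the upper bound.

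For the lower bound choose $\rho'$ with $6(x+y)<\rho'<\rho$, and a geometrically bounded $J$ which is standard on $\varphi(B^4(\rho'))$. This ball contains no non-constant holomorphic sphere. A non-constant disc in it with boundary on the torus has area $d_1x+d_2y\ge x$, where $d_1,d_2\geq 0$ are the degrees of its components.

Now take a disc on the torus, or a sphere meeting it, which leaves the ball. Let $\pi r_-^2=x+y$ and $\pi r_+^2=\rho'$. The curve passes through a point of norm $(r_-+r_+)/2$. The open Euclidean ball of radius $(r_+-r_-)/2$ around this point lies in $B^4(\rho')$ and misses the torus. By Lelong's inequality the area of the curve is at least
$$\frac{\pi(r_+-r_-)^2}{4}\ge\frac{(\sqrt6-1)^2}{4}(x+y)>\frac{x+y}2\ge x .$$
Theorem 4.1 finishes the proof. □

## 5 Proof of main theorems

**Proposition 5.1.** *If $U$ has a crossing, then the conclusions of Theorem A hold for $U$, with $a_0=F(z)$.*

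*Proof.* *Construction.* Fix a large $n$ and $a\in(0,a_0]$. Along $\sigma_n$ the function $F$ decreases linearly from $a_0$ to $0$. Let $b_n(a)\in\sigma_n$ be the point where $F=a$, so that $b_n(a_0)=z$.

Carry out steps $1,\dots,n$ of Lemma 2.4. In the first $n-1$ steps, stop so soon after crossing $z$ that the tracks meet $\sigma_n$ only at $z$. In step $n$, slide the node along $\sigma_n$ beyond $b_n(a)$. Call the resulting fibration $\pi_n$ and set
$$L_n(a)=\pi_n^{-1}(b_n(a)).$$

*Inequivalence.* By Lemma 2.1, the fibres of $\pi_n$ and $\pi_0$ are Hamiltonian isotopic over the complement of finitely many segments. So (C4) and Proposition 4.2 give $e(\varphi(\pi_n^{-1}(b)))=F(b)$ on a dense open set, for every embedding $\varphi$ as in the theorem. Hence the germ of $\varphi(L_n(a))$ is represented by $F$, read in the affine structure of $\pi_n$. It has size $a$ and does not depend on $\varphi$.

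If $a<a_0$, then $F$ is affine for $\pi_0$ near $b_n(a)$, and only the last track passes through this point. Remark 2.2 gives $\kappa=p_n$.

If $a=a_0$, then $F$ is piecewise integral affine for $\pi_n$ near $z$, so $\kappa$ has a finite value $K_n$. The ray $r_n$ carries exactly one track, and $F$ is affine for $\pi_0$ across it. Remark 2.2 gives $K_n\ge p_n$.

Since $p_n\to\infty$, we may pass to a subsequence and renumber so that $2\le p_n\le K_n<p_{n+1}$. Then $\kappa$ determines $n$ and the size determines $a$. This proves assertion 2.

*Isotopies.* Choose a ray from $z$ which avoids the finitely many segments above, and a point $b$ on it close to $z$. Move $L_n(a_0)$ through fibres of $\pi_n$ along this ray to $\pi_n^{-1}(b)$. Follow the Hamiltonian isotopy to $\pi_0^{-1}(b)$, and return through fibres of $\pi_0$ to $\pi_0^{-1}(z)$.

The two affine structures agree along the ray, so by Lemma 2.1(c) the fluxes of the first and third parts cancel. The flux at intermediate times tends to zero as $b\to z$. Thus every $L_n(a_0)$ is almost Hamiltonian isotopic to $\pi_0^{-1}(z)$, which proves assertion 1.

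*Pinwheels.* For $\pi_n$, the rest of $\sigma_n$ is an eigenline segment from a node to an edge. The distance to the edge has derivative $-p_n$ in its primitive direction. A neighbourhood of this segment is therefore the standard base of a neighbourhood of a $(p_n,q_n)$-pinwheel, for some $q_n$; see [8, Section 7.4] and [4, Section 2.3]. This proves assertion 3. □

*Proof of Theorems A and B.* Theorem A follows from Propositions 2.5 and 5.1. The manifold $X$ in Theorem B contains $W_R(\varepsilon)$. It is geometrically bounded because it agrees with $Y$ outside a compact set. So Theorem A applies to the inclusion. □

## 6 The polygon inequality is necessary

*Proof of Theorem C.* A compact part of a blow-up of $\mathbb R^4$ embeds into a blow-up of a large $T^4$ with the same weights. So we may assume that $Y$ is closed. Let $X$ be the blow-up, with exceptional classes $E_1,\dots,E_k$. We take homology modulo torsion.

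*Step 1: rational blow-up.* Replace a rational homology ball neighbourhood of the pinwheel by a neighbourhood of a chain of symplectic spheres $C_1,\dots,C_\ell$; see [14] and [8, Section 9.2]. Call the result $\tilde X$. Here $C_i^2=-b_i$, where $p^2/(pq-1)=[b_1,\dots,b_\ell]$. These chains arise from $[4]$ by repeatedly adding a $2$ at one end and raising the other end by one. Hence
$$\sum b_i=3\ell+1,\tag{3}$$
and $\ell=1$ exactly when $p=2$.

The fundamental group of the rational ball is finite and is generated by loops in its boundary. The group $\pi_1(Y)$ is torsion-free. Van Kampen's theorem therefore gives $\pi_1(\tilde X)=\pi_1(Y)$. By Hopf's theorem, the spherical classes of $\tilde X$ span the kernel of $H_2(\tilde X;\mathbb Q)\to H_2(Y;\mathbb Q)$, which has rank $N=k+\ell$.

Furthermore $b^+(\tilde X)>1$ and $c_1^2(\tilde X)=-N$. A minimal symplectic four-manifold with $b^+>1$ has $c_1^2\ge0$, by Taubes [22]. So $\tilde X$ contains $N$ disjoint exceptional spheres $\tilde E_1,\dots,\tilde E_N$, and each $C_i$ is an integral combination of them.

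Let $\Lambda\subset\bigoplus\mathbb Z\tilde E_j$ be the orthogonal complement of the chain. It has rank $k$. Its classes are represented by cycles in the common part of $X$ and $\tilde X$, and they vanish in $H_2(Y;\mathbb Q)$. We obtain an isometric embedding
$$\Lambda\hookrightarrow\bigoplus\mathbb ZE_i\tag{4}$$
which preserves area and $c_1$.

*Step 2: the shape of the chain.* If $C_i=\sum m_j\tilde E_j$, adjunction gives $\sum m_j(m_j+1)=2$. Since $C_i$ has positive area, it follows that
$$C_i=\tilde E_{j(i)}-\sum_{j\in J_i}\tilde E_j,\qquad j(i)\notin J_i,\quad |J_i|=b_i-1,$$
and that $\tilde E_{j(i)}$ has larger area than every $\tilde E_j$ with $j\in J_i$. Call the indices $j(i)$ *heads*, and all other indices *free*.

For $i\ne i'$ we have $C_i\cdot C_{i'}\ge0$. This forces $j(i)\neq j(i')$, so there are exactly $k$ free indices. With brackets denoting truth values,
$$C_i\cdot C_{i'}=[\,j(i)\in J_{i'}]+[\,j(i')\in J_i]-|J_i\cap J_{i'}|.\tag{5}$$
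By comparing areas, at most one of the two brackets is nonzero. Hence two of the sets $J_i$ share at most one index, and if they do, one of them contains the head of the other.

Let $n_j$ be the number of sets $J_i$ containing $j$. Then $n_j\le2$. Indeed, if three sets contained $j$, the two whose heads have the largest areas would share both $j$ and the third head.

Let $\mathsf h_r$ and $\mathsf f_r$ count the heads and the free indices with $n_j=r$. Summing (5) over all pairs gives
$$\ell-1=\mathsf h_1+\mathsf h_2-\mathsf f_2,\qquad\text{that is,}\qquad\mathsf h_0+\mathsf f_2=1 .$$
A head of maximal area has $n_j=0$, so $\mathsf h_0=1$ and $\mathsf f_2=0$. By (3) we have $\mathsf h_1+2\mathsf h_2+\mathsf f_1=2\ell+1$, and therefore
$$\mathsf f_1=3+\mathsf h_1 .$$
If $\ell=1$, then $\mathsf f_1=3$. If $\ell\ge2$, a head of second largest area has $n_j=1$, so $\mathsf f_1\ge4$.

A free class $\tilde E_j$ with $n_j=0$ lies in $\Lambda$. It has square $-1$ and $c_1=1$, so (4) maps it to some $E_i$. Let $I$ index the classes $E_i$ which do not arise in this way. Then $|I|=\mathsf f_1$, and it remains to prove
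$$2\varepsilon_i<\sum_{i'\in I}\varepsilon_{i'}\qquad\text{for all }i\in I.\tag{6}$$

*Step 3: a basis satisfying the weak inequalities.* Let $\bar C_i$ be obtained from $C_i$ by deleting the free terms, and put $\bar b_i=-\bar C_i^2$. Then $c_1(\bar C_i)=2-\bar b_i$. Since $\mathsf f_2=0$, the $\bar C_i$ still intersect as a chain. They form a triangular basis of the lattice spanned by the heads. So $M=(-\bar C_i\cdot\bar C_{i'})$ is positive definite and tridiagonal, with determinant $1$.

Let $x_i,y_i\ge1$ be the determinants of the diagonal blocks of $M$ before and after the $i$-th row. Then $(M^{-1})_{ii}=x_iy_i$. Both sequences satisfy $\xi_{i-1}+\xi_{i+1}=\bar b_i\xi_i$, with $x_0=y_{\ell+1}=0$ and $x_{\ell+1}=y_0=1$. It follows that $M$ maps the vector $(x_i+y_i-1)_i$ to $(2-\bar b_i)_i$.

For a free index $f\in J_i$, define
$$v_f=\tilde E_f+\sum_{i'}(M^{-1})_{ii'}\,\bar C_{i'} .$$
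This class is orthogonal to the chain, so $v_f\in\Lambda$. By the above, $-v_f^2=x_iy_i+1$ and $c_1(v_f)=x_i+y_i$. It is also orthogonal to the free classes with $n_j=0$. Thus (4) maps it to a class $\sum_{l\in I}\mu^f_lE_l$ with integer coefficients satisfying
$$\sum_l(\mu_l^f)^2=x_iy_i+1,\qquad\sum_l\mu_l^f=x_i+y_i .$$
We claim that
$$2\mu_l^f\le\sum_{l'}\mu^f_{l'}\qquad\text{for all }l\in I.\tag{7}$$
If not, then $(\mu_l^f)^2>(x_i+y_i)^2/4\ge x_iy_i$, so $\mu_l^f$ is the only nonzero coefficient. This gives $(x_i+y_i)^2=x_iy_i+1$, which is impossible for $x_i,y_i\ge1$.

*Step 4: positivity.* The $\mathsf f_1$ classes $v_f$ are independent, so they form a basis of $V=\bigoplus_{l\in I}\mathbb RE_l$. Write
$$w=\sum_{l\in I}\varepsilon_lE_l=\sum_fw_fv_f .$$
The area of any $v\in V$ is $-w\cdot v$. Viewing $w$ in $\tilde X$, we have $w_f=-w\cdot\tilde E_f$. So $w_f$ is the area of the orthogonal projection of $\tilde E_f$ to $V$.

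If $f\in J_i$, this projection is $\tilde E_f+\sum c_{i'}C_{i'}$, where $c$ is the $i$-th column of the inverse of $(-C_i\cdot C_{i'})$. That matrix is positive definite with non-positive entries off the diagonal, so $c\ge0$. Hence $w_f>0$.

Thus $(\varepsilon_l)_{l\in I}$ is a positive combination of the vectors $\mu^f$. These span $\mathbb R^I$, so for each $l$ the inequality (7) is strict for at least one $f$. This proves (6). □

*Proof of Corollary 1.1.* Necessity is Theorem C. Conversely, by [15] we may place the balls of a polygonal subtuple inside a large $B^4(R)$ and all other balls outside. Then Theorem A applies. □

## 7 Examples

### 7.1 Four equal blow-ups

For four equal weights $\varepsilon_1$, formula (1) gives $\delta=2$ and $h=a_0=\varepsilon_1$, and Proposition 2.5 gives $p_n=2n+1$. Theorem B then applies to small four-fold blow-ups of $T^4$, of K3 surfaces, of irrational ruled surfaces and of surfaces of general type, with any symplectic form. By Gompf's theorem [13], every finitely presented group is the fundamental group of a closed example.

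By contrast, Theorem C shows that a blow-up of $T^4$ in at most three balls has no pinwheel with $p\ge3$. By Proposition 5.1 it has no crossing either.

### 7.2 Negative spheres

*Proof of Theorem D.* Let the sphere have self-intersection $-k\le-4$ and area $kt_0$. It has a toric neighbourhood with moment image $\{t_0\le x<x_1,\ 0\le y\le kx\}$. Fix $x'\in(t_0,x_1)$. We describe the antiflip of [10] in this case.

For $t\le t_0$ which is positive or close to zero, consider the quadrant $Q_t=\{x\ge t,\ y\ge0\}$. Give it one node, at $x=x'$ on the line
$$\ell_t\colon\quad y=t+(k-1)x,$$
with eigenline $\ell_t$ and branch cut pointing to the right. Changing the branch cut applies the map
$$(x,y)\mapsto(x,y)+\big(y-t-(k-1)x\big)(1,k-1)$$
to the part above $\ell_t$. This sends the line $x=t$ to the line $y=kx$. Let $U_t$ be the almost toric manifold over the region where $x<x_1$ in the new chart.

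In the new chart, the part $\{x'<x<x_1\}$ is $\{x'<x<x_1,\ 0\le y\le kx\}$, independently of $t$. So all $U_t$ have the same collar. The manifold $U_{t_0}$ is the given neighbourhood, after a nodal trade at the upper vertex and a nodal slide. The $U_t$ depend smoothly on $t$, because they are obtained from one fixed almost toric manifold with a single node by symplectic cuts along lines moving with $t$. Replacing $U_{t_0}$ by $U_t$ therefore deforms $\omega$.

Now let $t<0$ be close to zero. The corner $(t,0)$ of $Q_t$ gives a Darboux ball $B^4(\rho)\subset U_t$, where $\rho$ can be chosen independently of $t$. In coordinates centred at this corner, $\ell_t$ has direction $(1,k-1)$ and meets the diagonal at
$$z=(h,h),\qquad h=\frac{k|t|}{k-2}.$$
Choose $t$ so that $2h<\rho/6$, and perform a nodal trade very close to the corner. Steps 2 and 3 in the proof of Proposition 2.5, with $g=0$ and $\delta=k-2$, show that $U_t$ has a crossing at $z$. Proposition 5.1 completes the proof. □

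Theorem D applies to the elliptic surfaces $E(n)$ with $n\ge4$, whose sections have square $-n$. It also applies to smooth surfaces of any degree $d\ge5$ in $\mathbb CP^3$. Indeed, those of a given degree are all symplectomorphic, and one of them contains a conic, which has square $6-2d$. For the quintic this strengthens [4, Corollary 1.6], since infinitely many of the tori now have the same classical invariants. Some deformation is needed to obtain the pinwheels, because $p$ is bounded when $[\omega]$ is the canonical class and $b^+>1$, by [9].
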